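\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\EE}{\mathtt{E}}
\newcommand{\PP}{\mathtt{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Mtt}{\mathtt{M}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\rec}{\sum_{\mathrm{rec}}}
\newcommand{\vR}{v^{\mathrm{R}}}
\newcommand{\vF}{v^{\mathrm{F}}}
\newcommand{\eps}{\varepsilon}

\title{Learning in both worlds with unknown transitions:\\
duels, e-processes, and a single logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
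Suppose that an agent plays $T$ episodes of a finite Markov decision process with unknown transitions, and sees losses only along its own path. It wants regret of order $\sqrt T$ if the losses are adversarial and of order $\ln T$ if they are i.i.d., without being told which. Among algorithms whose bounds are polynomial in the size of the process, the best known guarantee in the second case is of order $\ln^2T$. We remove the extra logarithm. Any learner with adversarial regret $B(T)$ can be converted, as a black box, into an anytime algorithm with adversarial regret at most $7B(T)$ and stochastic regret $O(\ln T)$. The second bound requires only that the optimal action be unique at the states that an optimal policy visits. The algorithm has to keep testing whether its chosen actions are still best. A fork-convexity argument shows that supermartingales can need exponentially many episodes for this test. We instead bet on short duels against no-regret learners, which yields an e-process. Exploring at a rate inversely proportional to the wealth turns this e-process into an observable bound on the regret, valid against every adversary and logarithmic under i.i.d.\ losses.
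\end{abstract}

\tableofcontents

\section{Learning in both worlds}

Suppose that an agent repeatedly crosses a Markov decision process (MDP) with $S$ states and $A\ge2$ actions. The states are arranged in layers $\Scal_1=\{s_1\},\Scal_2,\dots,\Scal_H$. Taking action $a\in\Acal$ at a state $s$ outside the last layer leads to a state of the next layer drawn from $P(\cdot\mid s,a)$. The kernel $P$ is fixed and unknown.

Before episode $t$, an \emph{adversary} selects a loss function $\ell_t:\Scal\times\Acal\to[0,1/H]$, possibly at random and in light of earlier episodes. The agent may base each action on earlier episodes and on its path so far. When the episode ends, it observes the losses of the $H$ pairs it visited, whose sum we call $Y_t\in[0,1]$. For a policy $\pi:\Scal\to\Acal$, let $v_t^\pi(s)$ be the expected loss under $\ell_t$ of following $\pi$ from $s$ onward. The (pseudo-)regret is
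\[
\Reg_T:=\max_\pi\ \EE\sum_{t=1}^T\big(Y_t-v_t^\pi(s_1)\big).
\]
Our question is the following.
\begin{quote}
Can one algorithm have regret $\widetilde O(\sqrt T)$ against adversaries and $O(\ln T)$ under i.i.d.\ losses, with both bounds polynomial in $S$, $A$ and $H$?
\end{quote}
We will show that it can.

\subsection{Stochastic losses and gaps}

The losses are \emph{stochastic} if the functions $\ell_t$ are i.i.d., each independent of the past. In that case let $V^*$ and $Q^*$ be the optimal value functions for the mean loss, and let $\pi^*$ be a policy that is optimal from every state. The margin of an action is
\[
g(s,a):=\min_{a'\ne a}Q^*(s,a')-Q^*(s,a),
\]
which is positive exactly when $a$ is the unique optimal action at $s$. Let $\Scal^*$ be the set of states that $\pi^*$ visits with positive probability. Put $\Delta(s):=g(s,\pi^*(s))$ for $s\in\Scal^*$, and $\Delta(s):=1$ otherwise. Our standing assumption for stochastic losses is that
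\[
\Delta:=\min_s\Delta(s)>0.
\]
Ties are allowed outside $\Scal^*$, and the states of $\Scal^*$ may be visited arbitrarily rarely.

\subsection{Base learners}

A \emph{learner} maps the episodes it has observed to a distribution over policies for its next episode. Our algorithm is assembled from copies of any learner that can handle adversaries.

\begin{assumption}\label{ass:base}
There is a function $B:\mathbb N\to[1,\infty)$ such that $B(n)/\sqrt n$ is nondecreasing, $B(n)/n$ is nonincreasing with limit zero, and the following holds. For every $n$ there is a \emph{base learner} whose regret over $n$ episodes is at most $B(n)$, against every adversary and in every MDP with at most $H$ layers, $S$ states and $A$ actions.
\end{assumption}

An adversary is free to switch to zero losses, so the bound also holds at stopping times not exceeding $n$. We measure the cost of reaching accuracy $x>0$ by
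\[
\psi(x):=x\cdot\min\{n:B(n)\le xn\}.
\]
For instance, $B(n)=\sqrt{cn}$ gives $\psi(x)\approx c/x$. Appendix~\ref{app} checks that
\begin{equation}\label{eq:psi}
\psi(x)\ge\max\{1/x,B(1)\},\qquad \psi(y)\le\frac xy\,\psi(x)+y\quad\text{for }x\le y.
\end{equation}

\subsection{The extra logarithm}

For multi-armed bandits, the question of serving both worlds was raised by Bubeck and Slivkins~\cite{BS12}, and the optimal rates were attained by Zimmert and Seldin~\cite{ZS21}. For MDPs with a \emph{known} kernel, Jin and Luo~\cite{JL20} obtained $\widetilde O(\sqrt T)$ and $O(\ln T)$ simultaneously.

With an unknown kernel, each world is understood separately. Regret $\widetilde O(\sqrt T)$ is possible against adversaries~\cite{JJLSY20}. Regret $O(\ln T)$ is possible under stochastic losses~\cite{SJ19}, and this order cannot be improved even when $H=1$~\cite{LR85}. The first simultaneous guarantee is due to Jin, Huang and Luo~\cite{JHL21}, whose stochastic bound is of order $\ln^2T$. Subsequent algorithms~\cite{DWZ23a,DWZ23b,JLR23} improve other aspects of this guarantee, and we know of none that removes the second logarithm. (One can treat the $A^S$ policies as arms of a bandit, but both bounds then become exponential.)

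There is a reason to suspect that the second logarithm is necessary. An unknown kernel is usually handled by confidence sets that hold with high probability. Auer and Chiang~\cite{AC16} proved that high-probability guarantees against adversaries are incompatible with $O(\ln T)$ stochastic regret.

\subsection{An impossibility result for supermartingales}

An agent with logarithmic regret must all but abandon the actions that look bad, while checking that they have not become good. At the first state, it therefore needs evidence against the null
\[
H_0:\quad g(s_1,a)\le0,
\]
where $a$ is its preferred action. We view $H_0$ as the set of all MDPs with stochastic losses, on the given states and actions, that satisfy this inequality.

Fix the agent, and use the filtration generated by its episodes. A nonnegative adapted process $(E_t)$ is an \emph{e-process} for $H_0$ if $\EE[E_\tau]\le1$ for every bounded stopping time $\tau$ and every member of $H_0$. The simplest examples are processes that start at one and are nonnegative supermartingales (NSMs) under every member.

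Ramdas, Ruf, Larsson and Koolen~\cite{RRLK22} showed, in the context of testing exchangeability, that these two notions can be far apart. An NSM for a family of laws remains one under the family's \emph{fork-convex hull}, in which the law may be switched adaptively over time. An e-process need not survive such switching, and can therefore have power where NSMs have none. The same phenomenon occurs here, because switching laws means changing the kernel.

\begin{proposition}\label{prop:nsm}
For every $H\ge3$ there is an MDP with two actions, at most $3H$ states and $g(s_1,1)=1/(2H)$, in which the following holds for every agent. If $(L_t)$ is an NSM for the null $g(s_1,1)\le0$ and $L_0=1$, then
\[
\PP\Big(\max_{t\le2^{H-3}}L_t\ge1/\alpha\Big)\le2\alpha\qquad\text{for all }\alpha\in(0,1).
\]
\end{proposition}

The proof is in Section~\ref{sec:fork}. Example~\ref{ex:e} gives an e-process that rejects the same null after polynomially many episodes, and that e-process is the main component of our algorithm.

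\subsection{A reduction with a single logarithm}

We state the result now and construct the algorithm in Section~\ref{sec:main}.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass:base} there is an algorithm, which knows neither $T$ nor the gaps, such that for all $T\ge1$:
\begin{enumerate}
\item[(i)] against every adversary, $\Reg_T\le7B(T)$;
\item[(ii)] under stochastic losses with $\Delta>0$,
\[
\Reg_T\le C\,H\,\Psi\,\big(S\ln T+AS+A\ln(A/\Delta)\big),\qquad
\Psi:=\sum_{s}\psi\big(2^{-13}\Delta(s)\big),
\]
where $C$ is a universal constant.
\end{enumerate}
\end{theorem}

To apply it, we use the algorithm UOB-REPS of Jin et al.~\cite[Theorem~3]{JJLSY20}. For losses in $[0,1]$, its regret over $n$ episodes is $O(HS\sqrt{An\ln(nSA/\delta)})$ with probability at least $1-9\delta$. In our scaling this gives $B(n)=O(S\sqrt{An\ln(3SAn)})$, and hence $\psi(x)=O(S^2A\ln(SA/x)/x)$ for $x\le1/2$. Section~\ref{sec:oblivious} explains why it suffices to know this bound for fixed loss sequences. Returning to the usual scaling yields the following.

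\begin{corollary}\label{cor:main}
Let the loss of each step lie in $[0,1]$, and measure $\Delta$ on that scale. One algorithm has regret
\[
O\big(HS\sqrt{AT\ln(SAT)}\big)
\]
for every loss sequence fixed in advance, and regret
\[
O\Big(\frac{H^3S^4A\,\iota}{\Delta}\,\ln T+\frac{H^3S^4A^2\iota^2}{\Delta}\Big),
\qquad \iota:=\ln\frac{2HSA}{\Delta},
\]
under stochastic losses with $\Delta>0$.
\end{corollary}

For adaptive adversaries one may use the base learner of Lee et al.~\cite{LLWZ20}, at the cost of larger polynomial factors.

\subsection{What this paper contributes}

Theorem~\ref{thm:main} answers the opening question. Its stochastic bound has the optimal dependence on $T$, and does not involve the probabilities of reaching states. Its adversarial bound is that of the base learner up to a constant, so any improvement for adversarial MDPs carries over. For comparison, the stochastic bound of~\cite{JHL21} has leading term $H^6S^2A\ln^2T/\Delta$, as tabulated in~\cite{DWZ23a}. Ours has one logarithm of $T$ fewer and a higher power of $S$. Section~\ref{sec:keep} shows how to keep their guarantees, including robustness to corruption, together with ours.

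The main tool is a procedure that reports a running bound on its own regret. The bound is valid in expectation against every adversary (Proposition~\ref{prop:valid}) and grows logarithmically under stochastic losses (Proposition~\ref{prop:small}).

\section{No-regret learning meets betting}\label{sec:main}

There are two obstacles. The alternatives to a given action include exponentially many policies in an unknown MDP, and they must be monitored using only $O(\ln T)$ episodes. We handle the first with a base learner and the second by betting.

\subsection{Dealing with the unknown kernel via duels}

For each \emph{level} $j\ge1$ define
\[
\eps_j:=2^{-j},\qquad n_j:=\min\{n:B(n)\le\eps_jn/32\},\qquad r_j:=\eps_jn_j=32\,\psi(\eps_j/32).
\]
We drop the index when the level is clear. By construction and \eqref{eq:psi},
\begin{equation}\label{eq:level}
B(n)\le r/32,\qquad \eps r\ge1024.
\end{equation}

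A level-$j$ \emph{duel} for action $a$ at state $s$ has two sides.
\begin{itemize}
\item The \emph{rival} is a fresh base learner with horizon $n$ for the MDP that starts at $s$, with $a$ forbidden at the first step. (To forbid an action, relabel it as a copy of another.)
\item The \emph{favorite} is a rule for finishing an episode from $s$ that begins with $a$. It may change between episodes. If it is a fresh base learner with horizon $n$ whose first action is forced to be $a$, we call the duel a \emph{trial}.
\end{itemize}
Some of the episodes that reach $s$ are \emph{recorded} by the duel. This is decided on arrival at $s$, without reference to $\ell_t$. In a recorded episode, a fair coin selects the side that finishes the episode. The loss incurred from $s$ onward is added to the \emph{score} $D$ if the rival played, and subtracted if the favorite played. A base learner is updated only on the recorded episodes that it plays.

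The score starts at zero. The duel is \emph{won} once $D\ge r$. It is \emph{lost} once $D\le-r/4$, or once $n$ episodes have been recorded without a win. It may also be \emph{cut short} at a stopping time, in which case it is neither won nor lost. The final score, also written $D$, always satisfies
\begin{equation}\label{eq:range}
-r/4-1\le D\le r+1.
\end{equation}

Let $\vR_t$ and $\vF_t$ be the expected losses of the two sides from $s$ onward, given the past and $\ell_t$. We write $\rec$ for a sum over the recorded episodes. Statements about a duel are conditional on the past at its creation, and every duel is cut short by some finite horizon.

\begin{lemma}\label{lem:duel}
Let $\pi$ be a policy.
\begin{enumerate}
\item[(a)] If $\pi(s)\ne a$, then $\EE\rec(\vF_t-v_t^\pi(s))\le2\,\EE[r/32-D]$.
\item[(b)] In a trial, if $\pi(s)=a$, then $\EE\rec(\vF_t-v_t^\pi(s))\le r/16$.
\item[(c)] In a trial, $\EE\rec\big(\tfrac12(\vR_t+\vF_t)-v_t^\pi(s)\big)\le2r$.
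\end{enumerate}
\end{lemma}

\begin{proof}
From the rival's point of view, the rest of the system is an adversary, which selects its episodes and fixes their losses before it draws a policy. The rival plays at most $n$ episodes, and receives each recorded episode with probability $1/2$. Hence, if $\pi(s)\ne a$,
\begin{equation}\label{eq:rival}
\EE\rec(\vR_t-v_t^\pi(s))\le2B(n)\le r/16.
\end{equation}
The same argument for the other side gives (b). The fair coin also gives
\begin{equation}\label{eq:score}
\EE[D]=\tfrac12\,\EE\rec(\vR_t-\vF_t).
\end{equation}
Subtracting twice \eqref{eq:score} from \eqref{eq:rival} proves (a). For (c), subtract \eqref{eq:score} from \eqref{eq:rival} if $\pi(s)\ne a$, and add \eqref{eq:score} to (b) otherwise. By \eqref{eq:range}, the result is at most $r/16+r+1\le2r$.
\end{proof}

Under stochastic losses, a bar denotes the value for the mean loss function. Given the past, $\ell_t$ is independent of whether episode $t$ is recorded. Thus Lemma~\ref{lem:duel} also holds with bars.

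\begin{lemma}\label{lem:odds}
Let the losses be stochastic, and put $e_t:=\bar v^{\mathrm F}_t-V^*(s)\ge0$.
\begin{enumerate}
\item[(a)] If $g(s,a)\le\eps/8$, the duel is won with probability at most $3/10$.
\item[(b)] If $g(s,a)\ge4\eps$, the duel is lost with probability at most $\frac1{16}+\frac4r\,\EE\rec e_t$. For a trial, this is at most $5/16$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\pi$ be optimal from $s$ subject to $\pi(s)\ne a$. Since $\bar v^{\mathrm F}_t\ge Q^*(s,a)$, we have $\bar v^{\mathrm F}_t-\bar v^\pi(s)\ge-\eps/8$. At most $n=r/\eps$ episodes are recorded, so Lemma~\ref{lem:duel}(a) gives $-r/8\le r/16-2\EE[D]$, that is, $\EE[D]\le3r/32$. Now $D+r/4+1$ is nonnegative, and exceeds $5r/4$ on a win. Markov's inequality bounds the probability of a win by $(3r/32+r/4+1)/(5r/4)\le3/10$.

(b) Here $\bar v^{\mathrm R}_t\ge V^*(s)+4\eps$, so a recorded increment of the score has conditional mean at least $2\eps-e_t/2$. Let $Z$ be the sum of the centered increments, so that $\EE[Z^2]\le n$. If $m$ episodes are recorded, then
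\[
D\ge2\eps m-\tfrac12\rec e_t+Z.
\]
A loss means that $D\le-r/4$, or that $m=n$ and $D<r=\eps n$. In both cases $Z-\frac12\rec e_t\le-r/4$, and so $Z\le-r/8$ or $\rec e_t\ge r/4$. By Chebyshev's inequality and \eqref{eq:level}, the first event has probability at most $64n/r^2=64/(\eps r)\le1/16$. Markov's inequality handles the second. For a trial, Lemma~\ref{lem:duel}(b) with $\pi=\pi^*$ gives $\EE\rec e_t\le r/16$.
\end{proof}

\subsection{Betting on duels}

A gambler with wealth $W$ bets on a duel. The new wealth is $W':=2W$ if the duel is won, and $W':=W/2$ otherwise. The thresholds were chosen so that, on every path,
\begin{equation}\label{eq:bet}
W\,(D-r/32)\ \ge\ \frac{3r}4\,(W'-W).
\end{equation}
Indeed, $D-r/32\ge3r/4$ after a win, and $D-r/32\ge-3r/8$ in all cases by \eqref{eq:range}.

\begin{example}\label{ex:e}
Hold consecutive level-$j$ duels for $a$ at $s_1$, with a fixed policy as the favorite, and record every episode. Start with wealth one, and let $E_t$ be half the wealth after episode $t$. Then $(E_t)$ is an e-process for $H_0$. To see this, cut the current duel short at a bounded stopping time $\tau$, which leaves wealth $E_\tau$. Under $H_0$, some policy avoiding $a$ at $s_1$ is at least as good as the favorite, so Lemma~\ref{lem:duel}(a) gives $\EE[D-r/32]\le0$ for each duel. Summing \eqref{eq:bet} yields $\EE[E_\tau]\le1$.

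If instead the favorite is optimal and $g(s_1,a)\ge4\eps_j$, then each duel is won with probability at least $15/16$ and lasts at most $n_j$ episodes. In the MDP of Proposition~\ref{prop:nsm}, with the base learner of Corollary~\ref{cor:main}, we can take $n_j$ polynomial in $H$.
\end{example}

Now suppose that episodes are recorded only at a rate proportional to $1/W$. Each recorded episode then represents a number of actual episodes proportional to $W$. This is exactly the weight on the left of \eqref{eq:bet}, so the regret incurred over actual episodes telescopes. We apply this observation at every state.

\subsection{A procedure that certifies its own regret}

Each state is either \emph{open} or \emph{committed} to an action, and always has one current duel. Initially all states are open. The \emph{default rule} plays the committed actions until it meets an open state. There it tosses a fair coin, and lets the corresponding side of that state's duel finish the episode.

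\paragraph{Open states.}
An open state goes through the levels $j=1,2,\dots$, and within each level through the actions $a\in\Acal$. For each pair $(j,a)$ it holds a \emph{series} of level-$j$ trials for $a$, until
\[
M_j:=36\,\lceil S+\ln(8A)+j\rceil
\]
of them have been won or lost. If more than half of these were won, the state commits to $a$ permanently. Otherwise it moves to the next pair.

\paragraph{Committed states.}
A state $s$ that committed to $a$ at level $j$ holds consecutive level-$(j+5)$ duels for $a$, whose favorite is the default rule. We call these duels \emph{guards}. The state has a wealth $W_s$, which becomes $2W_s$ after a win and $\max\{W_s/2,1\}$ after a loss.

\paragraph{Epochs.}
Whenever a state commits, all current duels are cut short and replaced by fresh ones, and all wealths are set to one. The stretches between commitments are called \emph{epochs}. There are at most $S$ commitments.

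\paragraph{One episode.}
Draw $h=0$ with probability $1/2$, and otherwise draw $h$ uniformly from $\{1,\dots,H\}$. Follow the default rule from $s_1$.
\begin{itemize}
\item If $h=0$ and the rule meets an open state, the trial at that state records the episode.
\item If $h\ge1$ and the rule reaches a committed state $s\in\Scal_h$ before any open state, then the guard at $s$ records the episode with probability $1/W_s$.
\end{itemize}
Nothing else is recorded. If a base learner is asked to play in an episode that its duel does not record, it draws from its current distribution and is not updated.

\paragraph{The certificate.}
Let $U_t$ be $4H$ times the sum of the thresholds $r$ of all duels created before episode $t$ begins, and let $U_0:=0$. The agent can compute $U_t$.

\begin{proposition}\label{prop:valid}
For every adversary, every policy $\pi$ and every bounded stopping time $\tau$,
\[
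\EE\sum_{t=1}^{\tau}\big(Y_t-v_t^\pi(s_1)\big)\le\EE[U_\tau].
\]
\end{proposition}

\begin{proof}
Cut all duels short at $\tau$, and consider only those counted in $U_\tau$. We charge at most $4Hr$ in expectation to each. Fix an epoch and condition on the past at its start.

Let $q(s)$ be the probability that the default rule reaches $s$ through committed states only. Since the kernel is fixed, $q(s)$ is constant during the epoch. An episode is recorded at $s$ with probability
\begin{equation}\label{eq:rates}
\frac{q(s)}2\quad\text{if $s$ is open},\qquad\qquad \frac{q(s)}{2HW_s}\quad\text{if $s$ is committed}.
\end{equation}
Let $v_t(s)$ be the expected loss of the default rule from $s$, given the past and $\ell_t$. It equals $\frac12(\vR_t+\vF_t)$ at an open state and $\vF_t$ at a committed state. We split the regret at $v_t(s_1)$.

The procedure departs from the default rule only when the rival of a guard plays. Hence the conditional expectation of $Y_t-v_t(s_1)$ is
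\[
\sum_{s\text{ committed}}\frac{q(s)}{2HW_s}\cdot\frac{\vR_t(s)-\vF_t(s)}2,
\]
which is the expected increment of the guards' scores. By \eqref{eq:range}, these terms cost at most $2r$ per guard.

Next, let $\mathcal X$ be the set of states that are open, or committed to an action other than $\pi(s)$. The default rule and $\pi$ agree until they first enter $\mathcal X$. They do so at $s$ with probability $\theta(s)q(s)$, for some $\theta(s)\in[0,1]$ that is constant during the epoch. Therefore
\begin{equation}\label{eq:split}
v_t(s_1)-v_t^\pi(s_1)=\sum_{s\in\mathcal X}\theta(s)q(s)\big(v_t(s)-v_t^\pi(s)\big).
\end{equation}
We sum each term on the right over the epoch.

If $s$ is open, \eqref{eq:rates} shows that each trial at $s$ contributes $2\theta(s)\,\EE\rec(v_t(s)-v_t^\pi(s))$. This is at most $4r$ by Lemma~\ref{lem:duel}(c).

If $s\in\mathcal X$ is committed, let its guards in the epoch have wealths $W_1=1,W_2,\dots,W_m$ and scores $D_1,\dots,D_m$. They share the same threshold $r$. By \eqref{eq:rates}, Lemma~\ref{lem:duel}(a) and \eqref{eq:bet}, the contribution of $s$ is at most
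\[
4H\theta(s)\,\EE\sum_{i=1}^mW_i\,(r/32-D_i)\ \le\ 3H\theta(s)\,r\,\EE\sum_{i=1}^m(W_i-W_i').
\]
Put $W_{m+1}:=\max\{W_m',1\}$. Then $W_i'\ge W_{i+1}-1/2$ for all $i\le m$, and $W_{m+1}\ge W_1$. The last sum is thus at most $m/2$, which costs $3Hr/2$ per guard.

In total, a trial is charged $4r$ and a guard is charged $2r+3Hr/2$. Both are at most $4Hr$.
\end{proof}

The proof did not require the commitments to be correct. A bad commitment simply makes the certificate grow.

\subsection{The certificate under stochastic losses}

Call the decision at the end of a series for $(j,a)$ at $s$ \emph{wrong} if the state commits although $g(s,a)\le\eps_j/8$, or fails to commit although $g(s,a)\ge4\eps_j$. Fix $T$. Let $\sigma$ be the first episode that ends with a wrong decision, or $T$ if there is none by then.

\begin{proposition}\label{prop:small}
Under stochastic losses with $\Delta>0$, the probability of a wrong decision in the first $T$ episodes is at most $1/8$. Moreover, for a universal constant $C_0\ge1$,
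\[
\EE[U_\sigma]\le\overline U:=C_0\,H\,\Psi\,\big(S\ln T+AS+A\ln(A/\Delta)\big).
\]
\end{proposition}

\begin{proof}
\emph{Wrong decisions.} Consider a series at level $j$, and write $M=M_j$. It reaches its decision within $M+S$ trials, because at most $S$ are cut short by commitments. A wrong decision requires at least $M/2$ wins in case (a) of Lemma~\ref{lem:odds}, or at least $M/2$ losses in case (b). Each trial has the outcome in question with conditional probability at most $5/16$. Since $\frac5{16}(M+S)\le M/3$ and $M+S\le2M$, the Azuma--Hoeffding inequality bounds the probability by
\[
\exp\Big(-\frac{2(M/6)^2}{M+S}\Big)\le e^{-M/36}\le\frac{e^{-S-j}}{8A}.
\]
The sum over $s$, $a$ and $j$ is less than $1/8$.

\emph{Trials.} From now on we cut everything short at $\sigma$, so that all commitments in force agree with $\pi^*$. In particular, no episode is recorded at a state outside $\Scal^*$. Define
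\[
j(s):=\min\{j:4\eps_j\le\Delta(s)\},\qquad \rho(s):=\sum_{j\le j(s)+5}r_j .
\]
As $\Delta(s)\le1$, we have $\eps_{j(s)}>\Delta(s)/8$. Hence $\eps_j/32>2^{-13}\Delta(s)$ for all $j\le j(s)+5$. Summing the second inequality in \eqref{eq:psi} over these levels gives
\[
\rho(s)\le96\,\psi\big(2^{-13}\Delta(s)\big),\qquad\text{so that}\qquad\sum_s\rho(s)\le96\,\Psi.
\]
No state holds trials beyond level $j(s)$: a state in $\Scal^*$ commits by that level, and the others never finish a trial. Each level has at most $AM_{j(s)}$ finished trials, and each state has at most $S+1$ unfinished ones. So the sum $R_{\mathrm{tr}}$ of the thresholds of all trials satisfies
\begin{equation}\label{eq:trials}
R_{\mathrm{tr}}\le\sum_s\big(AM_{j(s)}+S+1\big)\rho(s)=O\big(\Psi\,(AS+A\ln(A/\Delta))\big).
\end{equation}

\emph{Guards.} Fix an epoch and a committed state $s$, and condition on the past at the start of the epoch. If $s$ committed at level $j$, then $\Delta(s)>\eps_j/8=4\eps_{j+5}$. Thus Lemma~\ref{lem:odds}(b) applies to its guards, whose common threshold satisfies $r\le\rho(s)$. Suppose that $m$ guards are created, of which $m_+$ are won and $m_-$ are lost. Then $m\le m_++m_-+1$, and the final wealth is at least $2^{m_+-m_-}$.

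The binary logarithm of the final wealth is at most $\lceil\log_2T\rceil$ plus the number of wins made with wealth at least $T$. Each such win needs an episode recorded at that wealth. By \eqref{eq:rates}, the expected number of these episodes is at most one. Consequently,
\[
\EE[m]\le2\,\EE[m_-]+\log_2T+3,\qquad
\EE[m_-]\le\frac{\EE[m]}{16}+\frac4r\,\EE\rec e_t(s).
\]
Here $e_t(s):=\bar v_t(s)-V^*(s)$, and the sum is over the episodes recorded by these guards. Solving for $\EE[m]$ gives
\begin{equation}\label{eq:guards}
r\,\EE[m]\le2\rho(s)(\log_2T+3)+10\,\EE\rec e_t(s).
\end{equation}

\emph{The excess loss of the default rule.} Because all commitments are optimal, $e_t(s)$ comes entirely from the open states. Specifically,
\[
e_t(s_1)=\sum_{s\text{ open}}q(s)e_t(s),\qquad\text{and}\qquad
\sum_{s\in\Scal_h}q(s)e_t(s)\le e_t(s_1)\quad\text{for each }h.
\]
By the inequality and \eqref{eq:rates}, the terms $\EE\rec e_t(s)$ in \eqref{eq:guards}, summed over all epochs and committed states, total at most $\frac12\EE\sum_{t\le\sigma}e_t(s_1)$. By the equality, \eqref{eq:rates} and Lemma~\ref{lem:duel}(c) with $\pi=\pi^*$, we have $\EE\sum_{t\le\sigma}e_t(s_1)\le4\,\EE[R_{\mathrm{tr}}]$.

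At most $S$ epochs have committed states. Summing \eqref{eq:guards} therefore gives
\[
\EE[U_\sigma]\le4H\Big(21\,\EE[R_{\mathrm{tr}}]+2S(\log_2T+3)\sum_s\rho(s)\Big),
\]
and \eqref{eq:trials} completes the proof.
\end{proof}

\subsection{Combining the certificate with the base learner}

The final algorithm runs in phases $k=0,1,2,\dots$. Phase $k$ has two parts.
\begin{enumerate}
\item Start the certified procedure afresh. Before each of its episodes, compute $U_t$, and stop if $U_t>B(2^k)$.
\item Run a fresh base learner on the whole MDP for $2^k$ episodes.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a policy $\pi$, and condition on phase $k$ beginning by episode $T$. Up to that episode, each part of the phase has expected regret at most $B(2^k)$ against $\pi$, by Proposition~\ref{prop:valid} and Assumption~\ref{ass:base}. Writing $p_k$ for the probability that phase $k$ begins by episode $T$, we get
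\begin{equation}\label{eq:phases}
\Reg_T\le2\sum_{k\ge0}p_k\,B(2^k).
\end{equation}
Assumption~\ref{ass:base} also gives $\sqrt2\le B(2^{k+1})/B(2^k)\le2$, and we will use that $\sum_{i\ge0}2^{-i/2}<3.5$.

(i) The earlier phases last at least $2^k-1$ episodes, so $p_k=0$ unless $2^k\le T$. Thus \eqref{eq:phases} is at most $7B(T)$.

(ii) The first part of phase $k$ ends by episode $T$ only if a wrong decision is made or $U_\sigma>B(2^k)$. Proposition~\ref{prop:small} and Markov's inequality give
\[
p_{k+1}\le p_k\big(1/8+\overline U/B(2^k)\big).
\]
Let $k^*$ be the first index with $B(2^{k^*})\ge8\overline U$. Since $\overline U\ge B(1)$ by \eqref{eq:psi}, we have $B(2^{k^*})\le16\overline U$. For $k\ge k^*$ it follows that $p_k\le4^{k^*-k}\le\big(B(2^{k^*})/B(2^k)\big)^2$. Hence, for every $k$,
\begin{equation}\label{eq:pk}
p_k\le\min\Big\{1,\big(16\overline U/B(2^k)\big)^2\Big\}.
\end{equation}
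Split \eqref{eq:phases} according to whether $B(2^k)\le16\overline U$. Each of the two geometric sums is at most $7\cdot16\overline U$, so $\Reg_T\le224\,\overline U$.
\end{proof}

\section{Fork-convexity and the weakness of supermartingales}\label{sec:fork}

We return to Proposition~\ref{prop:nsm}. The closure property of~\cite{RRLK22}, which builds on the notion of fork-convexity from~\cite{Z02}, is easy to state for a single step. If a supermartingale inequality holds after some history under each of several laws, then it holds under any average of their conditional laws. We will average MDPs in which the preferred action is wrong, and obtain nearly the law of an MDP in which it is right. The construction adapts the combination lock with hidden labels of Tian et al.~\cite{TWYS21}.

\begin{proof}[Proof of Proposition~\ref{prop:nsm}]
Let $u:=1/H$. At $s_1$, action $1$ costs $u/2$ and leads into a chain of states with no losses. Action $2$ costs nothing and leads into a \emph{lock}, which has two states, $0$ and $1$, in each of the layers $2,\dots,H$. Only the last layer of the lock carries losses. In the true MDP $\Mtt$, every transition into a lock state is uniform, and both final lock states cost $u$. Thus $g(s_1,1)=u/2$.

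For actions $x=(x_2,\dots,x_{H-1})$ and labels $y=(y_2,\dots,y_H)$, define another MDP $\Mtt^{x,y}$. Action $2$ at $s_1$ leads to $y_2$. In layer $h$ of the lock, the pair $(y_h,x_h)$ leads to $y_{h+1}$, and every other pair leads to $1-y_{h+1}$. The final state $y_H$ costs nothing, and the other costs $u$.

Perturb $\Mtt^{x,y}$ by replacing each transition and each loss, independently with probability $\eta$, by its counterpart in $\Mtt$. For small $\eta>0$, action $2$ remains optimal at $s_1$, so the perturbed MDP belongs to the null. Every history that is possible under $\Mtt$ is also possible under it. After such a history, the inequality $\EE[L_t\mid\text{past}]\le L_{t-1}$ therefore holds for every $(x,y)$. Let $\eta\to0$, and average uniformly over $(x,y)$.

Consider an episode through the lock that is possible under $\Mtt$. For each $x$, exactly one of the $2^{H-1}$ choices of $y$ produces its states. For that choice, the final loss is $u$ unless the actions in layers $2,\dots,H-1$ equal $x$. The agent's action probabilities are the same in all MDPs. Hence the averaged probability of the episode is $1-2^{2-H}$ times its probability under $\Mtt$. Episodes that begin with action $1$ have the same probability in all these MDPs.

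It follows that $(1-2^{2-H})^tL_t$ is an NSM under $\Mtt$. For $t\le2^{H-3}$ the factor is at least $1/2$, and Ville's inequality finishes the proof.
\end{proof}

Our procedure uses the fixed kernel in two places. One is the guarantee of the base learner. The other is that $q(s)$ and $\theta(s)$ in \eqref{eq:split} are constant during an epoch. The losses, in contrast, may switch arbitrarily throughout Proposition~\ref{prop:valid}.

\section{Some extensions}

\subsection{Base learners for fixed loss sequences}\label{sec:oblivious}

Suppose we only know the following: for every loss sequence fixed in advance, the base learner's regret over $n$ episodes, measured in policy values, is at most $B(n)-1$ with probability at least $1-n^{-2}$. Then Theorem~\ref{thm:main} still holds for all losses chosen independently of the agent's play. This includes stochastic losses, and is the form used in Corollary~\ref{cor:main}.

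Indeed, setting the losses after episode $m$ to zero does not affect the first $m$ episodes. By a union bound, all $n$ partial regrets are at most $B(n)-1$ with probability at least $1-1/n$. The expected regret at any random time is thus at most $B(n)$.

It remains to see that each learner faces a fixed sequence. Condition on the losses and on the past at its creation. By \eqref{eq:rates}, while its duel is current, the learner is updated on each episode with a constant probability, whatever has happened before. Its episodes are therefore an initial segment of a Bernoulli sequence of times, which can be drawn in advance and independently of its own run. Conditioning on that sequence fixes its losses. The learner in the second part of a phase plays consecutive episodes, so the same is true for it. These are the only uses of the regret guarantee.

\subsection{Keeping the guarantees of another algorithm}\label{sec:keep}

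Fix $T$ and $b>0$. Run our algorithm until it is about to begin a phase with $B(2^k)>b$, and give the remaining episodes to any other algorithm. By \eqref{eq:phases}, the regret before the handover is at most $7b$ against every adversary. Under stochastic losses it is at most $224\,\overline U$, and by \eqref{eq:pk} the handover has probability at most $(16\overline U/b)^2$.

Take $b=\ln^2T$, and hand over to the algorithm of~\cite{JHL21}. The combination keeps their guarantees, including the one for corrupted losses, up to an additive $7\ln^2T$. Under stochastic losses for which their $O(\ln^2T)$ bound applies, the handover adds $O(\overline U^2/\ln^2T)$ to the regret. This is bounded in $T$, so the coefficient of $\ln T$ in Theorem~\ref{thm:main} is unchanged.

\section{Summary and discussion}

\subsection{Where the second logarithm went}

Under stochastic losses, no guard needs its rival to be reliable at confidence $1-1/T$. Each rival lives for a number of episodes determined by the gap, so logarithmic factors in $B$ become logarithms of $1/\Delta$. The remaining factor $\ln T$ counts the doublings of the wealth, after which the guard is sampled too rarely to matter.

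There is no conflict with the lower bound of Auer and Chiang~\cite{AC16}. A guard can miss a change in the losses with constant probability. Proposition~\ref{prop:valid} only says that such misses are paid for in expectation, which is what pseudo-regret requires.

\subsection{The approach based on model selection}

The closest method is the reduction of Dann, Wei and Zimmert~\cite{DWZ23a}, which builds on~\cite{WDZ22}. It plays a candidate against a learner restricted to the other choices, and we borrow this comparison. Their reduction needs a learner that is stable under importance weighting. For MDPs it gives $H^2S^2A\ln^3T$ divided by the gap between whole policies. That gap is at most the gap between actions, and can be much smaller when some state is rarely visited. We compare separately at each state, and sample at a constant rate within each duel, so neither restriction arises.

Other ingredients also have precedents. Running base learners at dyadic sampling rates appears in~\cite{JLR23}. The idea that a lead over the discarded arms can pay for monitoring them sparsely is present in~\cite{AC16}. Sampling with probability inversely proportional to an estimated lead is characteristic of log-barrier methods~\cite{WL18}. E-values have recently been used to obtain optimal regret in purely stochastic bandits~\cite{EV26}. What we add is an e-process built from a regret guarantee, and its use as a certificate against adversaries.

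\subsection{Open questions}

Our powers of $S$ and our numerical constants are surely not optimal. One factor of $S$ comes from resetting the wealths at each commitment, and another from giving each state its own learners. The algorithm also switches policies within an episode, and we do not know whether this can be avoided. Finally, ties at states of $\Scal^*$ are excluded, as they are in~\cite{JHL21}. Such a state never commits, so handling it seems to need more than a small certificate.

\appendix

\section{A deferred proof}\label{app}

\begin{proof}[Proof of \eqref{eq:psi}]
Let $N:=\min\{n:B(n)\le xn\}$. Since $B(n)/\sqrt n$ is nondecreasing, we have $\psi(x)=xN\ge B(N)\ge B(1)\sqrt N$. This gives $\psi(x)\ge B(1)$. It also gives $\sqrt N\ge1/x$, and hence $\psi(x)\ge1/x$.

For $y\ge x$, put $m:=\lceil N(x/y)^2\rceil\le N$. Then
\[
B(m)\le B(N)\sqrt{m/N}\le x\sqrt{Nm}\le ym.
\]
Therefore $\psi(y)\le ym\le y\big(N(x/y)^2+1\big)=(x/y)\,\psi(x)+y$.
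\end{proof}

\end{document}
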